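\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Cr{\mathrm{Cr}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\PSLF{\mathrm{PSL}_2(\F_7)}
\def\SLF{\mathrm{SL}_2(\F_7)}

\title[Norms and embeddings of the Klein simple group]
{Norms and embeddings of the Klein simple group\\
into the space Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Cheltsov and Shramov
that the Cremona group of rank three contains three pairwise non-conjugate
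copies of $\PSLF$. The subgroups are distinguished by unique factorization
and the parity of discrete valuations. Adding the period--index theorem for
surfaces, we show that there are in fact uncountably many conjugacy classes,
and that the same holds for the group $\mathrm{A}_6$.
\end{abstract}

\maketitle

All fields below contain $\C$, and their automorphisms are $\C$-linear.

\section{Introduction}
\label{section:intro}

Let $\Cr_n(\C)$ be the Cremona group of rank $n$. Its elements can be
viewed as birational self-maps of $\P^n$ or as automorphisms of the field
$\C(\P^n)$. A faithful action of a finite group on a rational variety of
dimension $n$ determines a subgroup of $\Cr_n(\C)$ up to conjugation, and a
basic problem is to decide when two actions give conjugate subgroups.

Prokhorov showed in \cite{Pr12} that exactly six finite simple non-abelian
groups embed into $\Cr_3(\C)$. One of them is the Klein group $G=\PSLF$ of
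order $168$. For this group, Cheltsov and Shramov obtained the following

\begin{theorem}[{\cite[Theorem~1.6]{ChSh12}}]
\label{theorem:three}
There are at least three conjugacy classes of subgroups of $\Cr_3(\C)$
isomorphic to $\PSLF$.
\end{theorem}

They deduced it from the equivariant birational rigidity of two Fano
threefolds, namely $\P^3$ and a threefold of degree $22$. This takes the
Noether--Fano inequality, multiplier ideals, subadjunction, and a long study
of invariant curves and small orbits. Our aim is to prove
Theorem~\ref{theorem:three} by elementary algebra. We neither use nor
reprove the rigidity statements.

We work with three classical actions. The first two also appear
in~\cite{ChSh12}.

\begin{example}
\label{example:space}
The group $G$ has a faithful representation on $\C^3$. Adding a trivial
summand and projectivizing, we get a subgroup $G_1\subset\PGL_4(\C)$. The
perfect group $\SLF$ has a faithful irreducible representation on $\C^4$
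(see \cite{Atlas}). Let $G_2$ be its image in $\PGL_4(\C)$. Then
$G_1\cong G_2\cong G$.
\end{example}

\begin{example}
\label{example:double-plane}
Put $\epsilon=(-1+\sqrt{-7})/2$. One can realize $G$ as a subgroup of
$\mathrm{SL}_3(\C)$ that contains the involution
$\sigma=\mathrm{diag}(1,-1,-1)$ and preserves the Klein quartic form
$$
\Phi=x_0^4+x_1^4+x_2^4+3\epsilon\big(x_0^2x_1^2+x_0^2x_2^2+x_1^2x_2^2\big)
$$
(see \cite[\S1]{El99}). Let $S\subset\P(1,1,1,2)$ be the surface $w^2=\Phi$.
Letting $G$ act trivially on $w$ and on $\P^1$, we get a faithful action on
$S\times\P^1$. This threefold is rational (see Lemma~\ref{lemma:conic}), so
the action defines a subgroup $G_3\subset\Cr_3(\C)$.
\end{example}

We show that $G_1$, $G_2$ and $G_3$ are pairwise non-conjugate. This can
also be assembled from results that appeared after \cite{ChSh12}, and that
is the shortest earlier route to Theorem~\ref{theorem:three} known to us.
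Namely, $G_1$ and $G_2$ have different Amitsur subgroups in the sense of
\cite{BCDP}; our Lemma~\ref{lemma:two-spaces} is this standard argument
written with polynomials. The substantial step is to separate $G_3$ from the
other two. Bogomolov and Prokhorov proved in \cite{BoPr13} that the action
of $G$ on $S$ is not stably linearizable, because the stable birational
invariant $H^1(\langle\sigma\rangle,\mathrm{Pic}(S))$ does not vanish, and
Ahmadinezhad applied this to $\Cr_3(\C)$ in \cite{Ah17}. The proof in
\cite{BoPr13} uses equivariant resolution of singularities, equivariant
minimal models of surfaces, and the classification of elements of prime
order in $\Cr_2(\C)$. Our proof needs none of these, and no cohomology. It
quotes only the representations above and Tsen's theorem that a conic over
$\C(t)$ has a point.

Here is the idea. Let $\sigma$ be an involution of a field. A norm
$g\sigma(g)$ has even order with respect to every $\sigma$-invariant
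discrete valuation. For a linear involution of $\P^3$, unique factorization
gives the converse: an invariant function with this property is a norm. On
the other hand, the surface $S$ has an affine equation
$$
a(t)x^2+b(t)y^2+c(t)=0
$$
in which $\sigma$ changes the sign of $x$. One reads off from this equation
that the coefficient $b(t)$ violates the converse.

\begin{remark}
Invariant functions with the above property, taken modulo norms, are a
field-theoretic form of the invariant used in \cite{BoPr13}, which goes back
to Manin \cite{Ma66}; see \cite{KrTsch22} for its relation to Brauer groups.
The device of testing all valuations instead of choosing a smooth model is
borrowed from the theory of the unramified Brauer group
(see \cite{Sa84}, \cite{CTOj89}). No result of these papers is needed below.
\end{remark}

The same lemmas, combined with the period--index theorem for surfaces, give
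a much stronger conclusion.

\begin{theorem}
\label{theorem:uncountable}
Let $\Gamma$ be one of the groups $\mathrm{A}_5$, $\PSLF$, $\mathrm{A}_6$.
Then there are uncountably many conjugacy classes of subgroups of
$\Cr_3(\C)$ isomorphic to~$\Gamma$.
\end{theorem}

For $\mathrm{A}_5$ this was proved by Krylov using birational rigidity (see
\cite[Theorem~1.3]{Kr20}). For the other two groups it appears to be new. It
contradicts the expectation that their embeddings form discrete families
(see \cite[Conjecture~1.4]{Kr20}).

The plan of the paper is as follows. Section~\ref{section:preliminaries}
contains two lemmas about norms. Section~\ref{section:space} deals with
$G_1$ and $G_2$, and Section~\ref{section:double-plane} derives the equation
of $S$. The proof of Theorem~\ref{theorem:three} is completed in
Section~\ref{section:three}. Section~\ref{section:uncountable}, which plays
no role in that proof, is devoted to Theorem~\ref{theorem:uncountable}.

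\section{Preliminaries}
\label{section:preliminaries}

Let $F$ be a field with an automorphism $\sigma$ of order two. By a
\emph{valuation} we mean a discrete valuation $v\colon F^*\to\Z$. It
vanishes on the divisible group $\C^*$. We call it \emph{invariant} if
$v\circ\sigma=v$.

\begin{definition}
\label{definition:even}
Let $f\in F^*$ be fixed by $\sigma$. We say that $f$ is \emph{even} if
$v(f)$ is even for every invariant valuation $v$. We say that $f$ is a
\emph{norm} if $f=g\sigma(g)$ for some $g\in F^*$.
\end{definition}

Both notions depend only on the pair $(F,\sigma)$. Norms form a group. This
group contains the squares of non-zero $\sigma$-fixed elements, and in
particular it contains $\C^*$.

\begin{lemma}
\label{lemma:UFD}
Let $R$ be a unique factorization domain with field of fractions $F$ such
that $\sigma(R)=R$. Then every even element $f\in F^*$ is the product of a
norm and a $\sigma$-fixed unit of $R$.
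\end{lemma}

\begin{proof}
The involution permutes the primes of $R$, considered up to units. If it
swaps two primes, then they occur in $f$ with the same exponent. If it
preserves a prime, then the corresponding valuation is invariant, so this
prime occurs in $f$ with an even exponent. Form $g$ by taking one prime from
each swapped pair with its full exponent, and each preserved prime with half
of its exponent. Then $f/(g\sigma(g))$ is a $\sigma$-fixed unit.
\end{proof}

The second lemma is a way to see that an element is not a norm.

\begin{lemma}
\label{lemma:residue}
Let $k$ be a field, let $r$ be a variable, and take $\lambda,d\in k^*$ such
that $d$ is not a square. Suppose that $F=k(r)(e)$ with
$e^2=\lambda(r^2-d)$, and that $\sigma$ is the non-trivial automorphism of
$F$ over $k(r)$. Then
\begin{itemize}
\item[(i)] there is an invariant valuation $v$, trivial on $k$, with residue
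field $k(\sqrt{d})$, and $\sigma$ acts trivially on this residue field;
\item[(ii)] if $f\in k^*$ is a norm, then $f$ or $fd$ is a square in $k$.
\end{itemize}
\end{lemma}

\begin{proof}
The irreducible polynomial $r^2-d$ defines a valuation of $k(r)$ with
residue field $k(\sqrt{d})$ and uniformizer $e^2$. It ramifies in $F$, so it
has a unique extension $v$, with the same residue field. This gives~(i). If
$f=g\sigma(g)\in k^*$, then $v(g)=0$, and passing to residues we get
$f=(\alpha+\beta\sqrt{d})^2$ with $\alpha,\beta\in k$. Hence
$\alpha\beta=0$, which gives~(ii).
\end{proof}

\section{Projective space}
\label{section:space}

\begin{lemma}
\label{lemma:linear}
For every involution in $\PGL_4(\C)$, all even elements of $\C(\P^3)$ are
norms.
\end{lemma}

\begin{proof}
The involution is diagonalizable, so it preserves an affine chart. Apply
Lemma~\ref{lemma:UFD} to the polynomial ring of this chart. Its units are
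constants, and constants are norms.
\end{proof}

\begin{lemma}
\label{lemma:two-spaces}
The subgroups $G_1$ and $G_2$ are not conjugate in $\Cr_3(\C)$.
\end{lemma}

\begin{proof}
Suppose that $\phi G_1\phi^{-1}=G_2$. Write $\phi$ as a column of four forms
of the same degree without a common factor. These forms are linearly
independent, since $\phi$ is dominant. By construction, we can regard $G_1$
as a subgroup of $\GL_4(\C)$.

Two columns of coprime forms that define the same rational map differ by a
constant factor. So for each $\gamma\in G_1$ there is a unique matrix
$M_\gamma$ such that $\phi\circ\gamma=M_\gamma\phi$, and this matrix
represents $\phi\gamma\phi^{-1}$. By uniqueness,
$M_{\gamma\delta}=M_\gamma M_\delta$. Thus the inclusion
$G_2\subset\PGL_4(\C)$ lifts to a homomorphism $\rho\colon G_2\to\GL_4(\C)$.

For $m\in\SLF\subset\GL_4(\C)$ with image $\bar{m}\in G_2$, write
$m=\chi(m)\rho(\bar{m})$ with $\chi(m)\in\C^*$. Then $\chi$ is a character
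and $\chi(-\mathrm{id})=-1$. This is impossible, because $\SLF$ is perfect.
\end{proof}

\section{Double cover of the plane}
\label{section:double-plane}

We keep the notation of Example~\ref{example:double-plane}. Let $\omega$ be
a primitive cube root of unity, and choose $\kappa$ such that
$\kappa^2=(3\epsilon+1)/(3\epsilon-2)$. Since $\epsilon$ is not real,
neither is $\kappa^2$. Put
$$
a=t^2+2\kappa t+1,\qquad
b=\omega t^2+2\kappa t+\omega^2,\qquad
c=\omega^2t^2+2\kappa t+\omega.
$$

\begin{lemma}
\label{lemma:abc}
The polynomials $b$ and $c$ have simple roots, and $b$ is coprime to~$ac$.
\end{lemma}

\begin{proof}
Both discriminants equal $4(\kappa^2-1)\ne 0$. The roots of $a-b$ are
$\pm\omega$, and $a(\pm\omega)=\omega(-1\pm2\kappa)\ne 0$. The roots of
$b-c$ are $\pm1$, and $b(\pm1)=-1\pm2\kappa\ne 0$.
\end{proof}

\begin{lemma}
\label{lemma:conic}
One has $\C(S)=\C(x,y,t)$, where $t$ is not constant,
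\begin{equation}
\label{equation:conic}
a(t)x^2+b(t)y^2+c(t)=0,
\end{equation}
and $\sigma$ acts by $(x,y,t)\mapsto(-x,y,t)$. In particular, the surface
$S$ is rational.
\end{lemma}

\begin{proof}
Put
$$
A=x_0^2+x_1^2+x_2^2,\qquad
B=x_0^2+\omega x_1^2+\omega^2x_2^2,\qquad
C=x_0^2+\omega^2x_1^2+\omega x_2^2.
$$
Since $A^2=\sum x_i^4+2\sum_{i<j}x_i^2x_j^2$ and
$BC=\sum x_i^4-\sum_{i<j}x_i^2x_j^2$, we have
$$
3\Phi=(3\epsilon+1)A^2-(3\epsilon-2)BC.
$$
After rescaling $w$, the equation of $S$ becomes $w^2=\kappa^2A^2-BC$. The
functions
$$
x=x_0/x_2,\qquad y=x_1/x_2,\qquad t=(w-\kappa A)/B
$$
generate $\C(S)$, and $\sigma$ acts on them as stated. We have
$t\notin\C(x,y)$ and $Bt^2+2\kappa At+C=0$. Dividing this by $x_2^2$
gives~\eqref{equation:conic}. Thus $\C(S)$ is the function field of a smooth
conic over $\C(t)$, and $S$ is rational by Tsen's theorem.
\end{proof}

\section{Proof of Theorem~\ref{theorem:three}}
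\label{section:three}

Put $F=\C(S\times\P^1)=\C(x,y,t,s)$, where $s$ is a coordinate on $\P^1$,
and consider the involution $\sigma\in G_3$ of this field.

\begin{lemma}
\label{lemma:b-even}
The element $b\in F$ is even.
\end{lemma}

\begin{proof}
Suppose that $v(b)$ is odd for an invariant valuation $v$. Then
$v(t)\geqslant 0$, since otherwise $v(b)=2v(t)$. Hence $v(b)>0$, so that
$t\equiv t_0$ modulo the maximal ideal of $v$, where $t_0$ is a root of $b$.
By Lemma~\ref{lemma:abc}, we have $a(t_0)c(t_0)\ne 0$, and so $v(a)=v(c)=0$.

Among the three terms of \eqref{equation:conic}, the least valuation is
attained at least twice. But $v(ax^2)$ is even, $v(by^2)$ is odd, and
$v(c)=0$. Therefore $v(ax^2)=0<v(by^2)$, and $x^2\equiv-c(t_0)/a(t_0)$. Thus
$x\equiv\xi$ for some $\xi\in\C^*$. Applying $\sigma$, which preserves the
maximal ideal, we get $-x\equiv\xi$. So $2\xi=0$, which is absurd.
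\end{proof}

\begin{lemma}
\label{lemma:b-not-norm}
The element $b\in F$ is not a norm.
\end{lemma}

\begin{proof}
Put $k=\C(t,s)$, $\lambda=-b/a$ and $d=-c/b$. Then $F=k(y)(x)$ and
$x^2=\lambda(y^2-d)$. By Lemma~\ref{lemma:abc}, none of the elements $d$,
$b$ and $bd=-c$ is a square in $k$. Now apply Lemma~\ref{lemma:residue}(ii).
\end{proof}

By Lemmas~\ref{lemma:linear}, \ref{lemma:b-even} and~\ref{lemma:b-not-norm},
the involution $\sigma\in G_3$ is not conjugate in $\Cr_3(\C)$ to any
element of $\PGL_4(\C)$. Hence $G_3$ is conjugate neither to $G_1$ nor to
$G_2$. Together with Lemma~\ref{lemma:two-spaces}, this proves
Theorem~\ref{theorem:three}.

\section{Proof of Theorem~\ref{theorem:uncountable}}
\label{section:uncountable}

For a square-free polynomial $g\in\C[y]$ of degree at least $5$, let
$\mathcal{C}_g$ be the smooth projective curve with function field
$\C(y,\sqrt{g})$. Its genus is at least $2$. Let $\sigma_g$ be the
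involution of the rational field $\C(x,y,u)$ given by
$$
(x,y,u)\mapsto\big(-x,\,y,\,g(y)/u\big).
$$
In the plane, the conjugacy class of a de Jonqui\`eres involution determines
its fixed curve (see \cite{BaBe00}). We first prove an analogue for
$\sigma_g$, and then extend many of these involutions to actions of $\Gamma$.

\begin{lemma}
\label{lemma:curve}
If $\sigma_g$ and $\sigma_h$ are conjugate in $\Cr_3(\C)$, then
$\mathcal{C}_g\cong\mathcal{C}_h$.
\end{lemma}

\begin{proof}
We have a field $F=\C(x,y,u)=\C(x',y',u')$ with an involution $\sigma$ that
is $\sigma_g$ in the first coordinates and $\sigma_h$ in the second. Put
$$
r=u+g/u,\qquad e=u-g/u,\qquad k=\C(y,xe).
$$
Then $F=k(r)(e)$ and $e^2=r^2-4g$, so Lemma~\ref{lemma:residue} applies. Let
$v$ be the valuation that it provides. Its residue field is
$k(\sqrt{g})=\C(\mathcal{C}_g\times\P^1)$.

We claim that an even element $f$ is a norm provided that $v(f)=0$ and the
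residue of $f$ is a square. Apply Lemma~\ref{lemma:UFD} to the ring
$\C(y)[x,u,u^{-1}]$, whose $\sigma$-fixed units lie in $\C(y)$. We get
$f=f_0\,p\,\sigma(p)$ with $f_0\in\C(y)^*$ and $p\in F^*$. Then $v(p)=0$, so
$f_0$ is a square in $k(\sqrt{g})$. Hence $f_0$ or $f_0g$ is a square in
$k$. Since $g=u\sigma(u)$ is a norm, the claim follows.

Suppose that $v$ is non-trivial on $\C(y')$. Then it restricts to a multiple
of the order at some point $P\in\P^1$. Choose two distinct roots
$\mu_1,\mu_2$ of $h$ other than $P$, and put $f=(y'-\mu_1)/(y'-\mu_2)$. If
$v'$ is an invariant valuation with $v'(f)\ne0$, then it restricts to a
multiple of the order at $\mu_1$ or $\mu_2$, so that
$$
v'(f)=\pm v'\big(h(y')\big)=\pm 2v'(u').
$$
Thus $f$ is even. Its residue at $v$ is the constant $f(P)\in\C^*$, so $f$
is a norm by the claim. This contradicts Lemma~\ref{lemma:residue}(ii),
applied in the second coordinates, because both $f$ and $fh(y')$ have a
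simple zero.

Therefore $v$ is trivial on $\C(y')$. From $u'\sigma(u')=h(y')$ we see that
$v(u')=0$, and that the residue of $u'$ is a square root of $h(y')$. So
$\C(\mathcal{C}_h)$ embeds into $\C(\mathcal{C}_g\times\P^1)$. As
$\mathcal{C}_h$ is not rational, this yields a non-constant morphism
$\mathcal{C}_g\to\mathcal{C}_h$. By symmetry, there is also one in the
opposite direction. Both are isomorphisms by the Riemann--Hurwitz formula.
\end{proof}

To construct the actions, we use the standard dictionary between conics,
quaternion algebras and Galois cohomology (see
\cite[Chapters~1 and~4]{GiSz06}), together with the following case of the
period--index theorem.

\begin{theorem}[{see \cite{dJ04}}]
\label{theorem:period-index}
Let $K$ be the function field of a complex surface. Then every element of
$\mathrm{Br}(K)$ killed by $2$ is the class of a quaternion algebra.
\end{theorem}

Let $\Gamma$ be one of the groups $\mathrm{A}_5$, $\PSLF$, $\mathrm{A}_6$,
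embedded into $\PGL_3(\C)$ as the icosahedral, Klein or Valentiner group.
Put $L=\C(\P^2)=\C(x,y)$, and choose the coordinates so that $\Gamma$
contains the involution $\sigma\colon(x,y)\mapsto(-x,y)$. Its centralizer
$Z\subset\Gamma$ preserves the isolated fixed point of $\sigma$. Hence it
preserves the pencil of lines through this point, that is, the
subfield~$\C(y)$.

The group $\bar{Z}=Z/\langle\sigma\rangle$ acts faithfully on $\C(y)$.
Indeed, the kernel of the action of $Z$ is a cyclic group of transformations
$\mathrm{diag}(\zeta,1,1)$ that contains $\sigma$. An element of even order
in $\Gamma$ has order $2$ or $4$ and is conjugate to its inverse (see
\cite{Atlas}), while $\mathrm{diag}(\sqrt{-1},1,1)$ is not conjugate to its
inverse in $\PGL_3(\C)$.

Choose $\lambda_1,\ldots,\lambda_6\in\C$ in six different free
$\bar{Z}$-orbits on $\P^1$, none of which contains $\infty$. Let
$g\in\C[y]$ be the monic square-free polynomial whose set of roots is the
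union of these orbits.

\begin{lemma}
\label{lemma:extension}
There is a subgroup of $\Cr_3(\C)$ isomorphic to $\Gamma$ that
contains~$\sigma_g$.
\end{lemma}

\begin{proof}
Put $K=L^{\Gamma}$ and $E=L^{\sigma}=\C(x^2,y)$. The group
$H^2(\langle\sigma\rangle,L^*)=\mathrm{Br}(L/E)$ is the quotient of $E^*$ by
the norms from $L$, and $f\in E^*$ corresponds to the quaternion algebra
$(x^2,f)$. Let $\beta$ be the class of $f=(y-\lambda_1)\cdots(y-\lambda_6)$,
and let
$$
\alpha\in H^2(\Gamma,L^*)=\mathrm{Br}(L/K)
$$
be the corestriction of $\beta$. Then $2\alpha=0$. By
Theorem~\ref{theorem:period-index}, the class $\alpha$ corresponds to a
smooth conic $Q$ over $K$.

We compute the restriction of $\alpha$ to $\langle\sigma\rangle$ by the
double coset formula (see \cite[Proposition~III.9.5]{Br82}). If
$\gamma\notin Z$, then
$\langle\sigma\rangle\cap\gamma\langle\sigma\rangle\gamma^{-1}$ is trivial,
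so the double coset of $\gamma$ contributes nothing. Hence the restriction
is the class of $\prod_{\gamma\in\bar{Z}}\gamma(f)$. This product has simple
zeros exactly at the roots of $g$, and all its poles have even order. So it
equals $g$ times a square in $\C(y)$. Thus $Q$ becomes the conic of the
algebra $(x^2,g)$ over $E$, which means that
$$
E(Q)=E(p,q),\qquad p^2-x^2q^2=g.
$$

The group $\Gamma$ acts faithfully on the field $F=L\otimes_K K(Q)$ through
the first factor. Since $F=L\otimes_E E(Q)$, we have $F=L(p,q)$, and
$\sigma$ fixes $p$ and $q$. Put $u=p+xq$. Then $\sigma(u)=p-xq=g/u$, so that
$p,q\in L(u)$. Therefore $F=\C(x,y,u)$, and $\sigma$ acts on this field
as~$\sigma_g$.
\end{proof}

Now fix $\lambda_1,\ldots,\lambda_5$ and let $\lambda_6$ vary; only finitely
many of its values are excluded. The degree of $g$ is even and at least $6$,
so the hyperelliptic curve $\mathcal{C}_g$ determines the set of roots of
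$g$ up to the action of $\PGL_2(\C)$. Only finitely many translates of this
set contain $\lambda_1$, $\lambda_2$ and $\lambda_3$. Hence each isomorphism
class of curves arises from finitely many values of $\lambda_6$. Since
$\Gamma$ has finitely many involutions, Lemma~\ref{lemma:curve} shows that
the same is true for each conjugacy class of the subgroups given by
Lemma~\ref{lemma:extension}. This proves Theorem~\ref{theorem:uncountable}.

\end{document}
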